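\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{quest*}{Question}
\newtheorem*{def*}{Definition}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathcal{P}}
\newcommand\CV{\mathcal{CV}}

\begin{document}

\title{Core varieties and neighborly embeddings of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding of a manifold in $\RR^N$ is $k$-neighborly if any $k$ of its points form the exact contact set of a supporting hyperplane. In 1982 Perles asked for the least dimension $N=\Delta(k,n)$ in which an $n$-dimensional manifold has such an embedding. The known general bounds were $k(n+1)\le \Delta(k,n)\le 2k(k-1)n$. Using the core variety iteration from the truncated moment problem, we show that every compact smooth $n$-manifold has a $k$-neighborly embedding in dimension $(3n+1)k$. Thus $\Delta(k,n)$ has order $kn$. A second construction shows that $\Delta(k,n)\sim 2kn$ when $n$ is a power of two and $k\to\infty$ with $k=o(n)$. We also find the number of moments needed to distinguish each $k$-atomic measure on an $n$-dimensional polyhedron from all other positive measures: in the worst case it is exactly $2k(n+1)+1$.
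\end{abstract}

\maketitle

\section{Introduction}

Let $n,k\ge1$, and let $M$ be a manifold of dimension $n$. An embedding $\varphi:M\to\RR^N$ is \textit{$k$-neighborly} if, for every nonempty set $X\subset M$ of at most $k$ points, some affine function is nonnegative on $\varphi(M)$ and vanishes there precisely on $\varphi(X)$. Write $\Delta(k,n)$ for the least $N$ for which some $n$-dimensional manifold has such an embedding. This paper concerns the problem of determining $\Delta(k,n)$, posed by Perles at Oberwolfach in 1982 (see \cite{KW}). Our upper bounds come from smooth embeddings and our lower bounds hold for continuous ones, so either category may be used.

We begin with what is known. The moment curve gives $\Delta(k,1)=2k$, and the paraboloid gives $\Delta(1,n)=n+1$. The Veronese map of degree $2k$ is $k$-neighborly, but it has $\binom{n+2k}{n}-1$ coordinates. A dimension count gives $\Delta(k,n)\ge k(n+1)$. For embeddings that remain neighborly under perturbation, Vassiliev \cite{Vas} obtained topological lower bounds of size about $2kn$. Kalai and Wigderson \cite{KW} proved the first polynomial upper bound,
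$$\Delta(k,n)\le 2k(k-1)n\qquad (k\ge2).$$
They use about $kn$ linear projections to the line, each of which contributes $2k$ coordinates. We know of no later improvement (cf. \cite{LR}). The gap between the bounds is a factor of order $k$, so even the following was left open.

\begin{quest*}
Is $\Delta(k,n)=O(kn)$?
\end{quest*}

We answer this question affirmatively by treating it as a moment problem. Let $V$ be a finite dimensional space of continuous functions on a space $S$, with $1\in V$, and let $L\in V^*$. Put $S_0=S$, and let $S_{i+1}$ be the common zero set of the functions in $\ker L$ that are nonnegative on $S_i$. These sets decrease and stabilize at the \textit{core variety} $\CV(L)$, introduced by Fialkow \cite{F}. Blekherman and Fialkow \cite{BF} proved that, when $L(1)>0$, the core variety is the union of the supports of the finitely atomic measures representing $L$. They also showed that the iteration ends within one further step once some $S_i$ is finite, and that a representable $L$ spans an exposed face exactly when $\CV(L)=S_1$. See also di Dio and Schm\"udgen \cite{DS}.

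Neighborliness thus asks that the iteration reach each $k$-point set in a single step. Our approach is to allow it more steps. The early steps use positivity to confine a competing measure to a small set, and the last step is a dimension count. We then run the same argument on functionals with derivative terms, which shows that one step was enough after all.

Several ingredients come from elsewhere. Sums of nonnegative polynomials in projections to the line are the device of \cite{KW}, and the recovery of atomic measures from projections goes back to R\'enyi and Heppes \cite{Hep}. Nonlinear projections in general position are familiar from the theory of superpositions \cite{Ste}. Vandermonde conditions on the diagonals or antidiagonals of a matrix were used in quantum information and tomography \cite{CMW,Chen}. Lemma \ref{lem:expose} adapts the compactification of point evaluations in \cite[Section 3]{BF}.

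\subsection{Main Results}

Our principal result applies to all compact manifolds.

\begin{thm*}[Theorems \ref{thm:three} and \ref{thm:two}]
Let $M\subset\RR^q$ be a compact smooth $n$-dimensional manifold without boundary. For each of the values
$$N=(3n+1)k\qquad\text{and}\qquad N=(2k+1)(n+k+1)$$
there is a polynomial map $\RR^q\to\RR^N$ whose restriction to $M$ is a smooth $k$-neighborly embedding.
\end{thm*}

The first value is smaller than the bound of \cite{KW} whenever $k\ge3$ and $n\ge2$. Let $\alpha(k)$ be the number of ones in the binary expansion of $k$.

\begin{corollary*}[Corollary \ref{cor:perles}]
For all $k$ and $n$ we have $k(n+1)\le\Delta(k,n)\le(3n+1)k$. If $n$ is a power of two, then
$$2kn-(n-1)\alpha(k)\le\Delta(k,n)\le(2k+1)(n+k+1).$$
In particular, $\Delta(k,n)\sim2kn$ when $n$ runs through powers of two, $k\to\infty$ and $k/n\to0$.
\end{corollary*}

\begin{remark*}
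This settles the order of growth in Perles's problem for all $k$ and $n$, and the leading constant in the stated range. We do not determine the exact value of $\Delta(k,n)$.
\end{remark*}

For the underlying moment problem we do obtain an exact answer.

\begin{def*}
The space $V$ is \textit{$k$-determining} if each positive measure $\mu$ consisting of at most $k$ atoms is the only positive Borel measure on $S$ that represents the functional $f\mapsto\int f\,d\mu$ on $V$.
\end{def*}

We call $S\subseteq\RR^q$ \textit{at most $n$-dimensional} if it is covered by the images of countably many smooth maps $\RR^n\to\RR^q$. Submanifolds, polyhedra and semialgebraic sets of dimension at most $n$ have this property.

\begin{thm*}[Theorems \ref{thm:det} and \ref{thm:sharp}]
Every at most $n$-dimensional set carries a $k$-determining space of polynomials of dimension at most $2k(n+1)+1$. For all $k$ and $n$, there is an $n$-dimensional compact polyhedron on which no smaller space of continuous functions is $k$-determining.
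\end{thm*}

The same number of generic moments is known to separate $k$-atomic measures on $\RR^n$ from one another \cite{AGARD}. Here the competing measure is arbitrary.

\section{Core Varieties of Finitely Atomic Measures}

We first fix the functions from which our spaces are built. Put $K=10(n+k)^2$; this bounds the size of every finite configuration considered below. Let $\PP$ be the space of polynomials on $\RR^q$ of degree at most $4K$, and let $\PP_+$ be the nonempty interior of its cone of everywhere positive polynomials.

At any $K$ distinct points, the $2$-jets of an element of $\PP$ can be prescribed arbitrarily. To treat one point at a time, multiply a quadratic polynomial by cubes of affine functions that vanish at the other points but not at the given one.

All of our general position statements rest on the following standard fact.

\begin{lemma}\label{lem:sard}
Let $Z$ and $\Theta$ be open subsets of Euclidean spaces, and let $F$ be a smooth submersion from an open subset of $Z\times\Theta$ to $\RR^e$. For almost every $\theta\in\Theta$, the map $F(\cdot,\theta)$ has no zeros if $\dim Z<e$, and only isolated zeros if $\dim Z=e$.
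\end{lemma}

\begin{proof}
Apply Sard's theorem to the projection of the manifold $F^{-1}(0)$ to $\Theta$.
\end{proof}

In particular, if $\dim Z\le e$ and every zero of $F(\cdot,\theta)$ lies on a nonconstant curve of zeros, then for almost every $\theta$ there are none. We always apply this to countably many maps $F$, one for each choice of discrete data, and discard the union of the exceptional sets.

Let $S\subseteq\RR^q$ be at most $n$-dimensional. We use \textit{projections} $\pi_0,\dots,\pi_n\in\PP$ and \textit{weights} $w_0=1$ and $w_1,\dots,w_n\in\PP_+$. For a finite set $Y$, the level sets of $\pi_j|_Y$ are called the \textit{$j$-classes} of $Y$. A partition of $Y$ into $c_j$ such classes imposes $|Y|-c_j$ \textit{collision equations} $\pi_j(y)=\pi_j(y')$, which join each point to a fixed representative of its class.

\begin{lemma}\label{lem:generic}
For almost every choice of projections and weights, the following hold for every $Y\subseteq S$ with $|Y|\le K$:
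\begin{enumerate}
\item $\sum_{j=0}^n|\pi_j(Y)|\ge|Y|$.
\item If $a\in\RR^Y$ satisfies $\sum_{y\in C}a_yw_j(y)=0$ for every $j$ and every $j$-class $C$ of $Y$, then $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The discrete data are the size of $Y$, a covering map $\RR^n\to\RR^q$ for each point, and the $n+1$ partitions. The distinct points of $Y$ then depend on $n|Y|$ variables.

(1) There are $(n+1)|Y|-\sum_jc_j$ collision equations. They define a submersion, since the values of the $\pi_j$ on $Y$ can be varied independently. If $\sum_jc_j<|Y|$, there are more equations than variables, and Lemma \ref{lem:sard} applies.

(2) Suppose $a\ne0$. After shrinking $Y$ we may assume that every $a_y$ is nonzero. Including $a$, we have $(n+1)|Y|$ variables. For each $j$ there are $|Y|-c_j$ collision equations and $c_j$ class sums, which gives $(n+1)|Y|$ equations in all.

These equations define a submersion. First adjust the class sums for $j=0$ by varying $a$. Next adjust those for $j\ge1$ by varying $w_j$. Finally adjust the collision equations by varying $\pi_j$. No variation affects an earlier group of equations. Rescaling $a$ moves any zero along a curve of zeros, so for almost every choice there are none.
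\end{proof}

Define
$$V_0=\operatorname{span}\Big(\{w_j\pi_j^{\,i}\mid 0\le j\le n,\ 0\le i\le2k-1\}\cup\Big\{\sum_{j=0}^nw_j\pi_j^{2k}\Big\}\Big).$$
This space contains $1$, and $\dim V_0\le2k(n+1)+1$. For a nonempty set $X\subseteq S$ with $|X|\le k$, put
\begin{equation}\label{eq:fX}
P_j(t)=(1+t^2)^{k-|\pi_j(X)|}\prod_{c\in\pi_j(X)}(t-c)^2,\qquad f_X=\sum_{j=0}^nw_jP_j(\pi_j).
\end{equation}
Each $P_j$ is monic of degree $2k$, so $f_X\in V_0$. The function $f_X$ is nonnegative, and its zero set in $S$ is
$$G_X=\{y\in S\mid \pi_j(y)\in\pi_j(X)\text{ for all }j\}.$$

\begin{theorem}\label{thm:det}
Choose the projections and weights as in Lemma \ref{lem:generic}. Let $L\in V_0^*$ be represented by a positive measure $\mu$ with support $X$, where $1\le|X|\le k$. Then $|S_1|\le k(n+1)$ and $\CV(L)=S_2=X$. Moreover, $\mu$ is the only representing measure of $L$. Hence $V_0$ is $k$-determining.
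\end{theorem}

\begin{proof}
Since $L(f_X)=0$, we have $S_1\subseteq G_X$. A subset $Y\subseteq G_X$ with $k(n+1)+1$ points would satisfy $\sum_j|\pi_j(Y)|\le k(n+1)<|Y|$, contrary to Lemma \ref{lem:generic}(1). Thus $|G_X|\le k(n+1)$.

We claim that the restriction map $V_0\to\RR^{G_X}$ is onto. Suppose $\sum_{y\in G_X}a_yf(y)=0$ for all $f\in V_0$. Each $\pi_j$ takes at most $k$ values on $G_X$. Testing on $f=w_jp(\pi_j)$, with $p$ a Lagrange polynomial, shows that all the class sums in Lemma \ref{lem:generic}(2) vanish. So $a=0$, which proves the claim.

Choose $h\in V_0$ equal to $0$ on $X$ and to $1$ on $G_X\setminus X$. Then $h\in\ker L$ and $h\ge0$ on $S_1$, whence $S_2\subseteq X$. A function in $\ker L$ that is nonnegative on $X$ must vanish on $X$, so $X\subseteq S_i$ for all $i$. Therefore $\CV(L)=S_2=X$.

Any representing measure integrates $f_X$ to zero, so it is carried by $G_X$. By the claim it equals $\mu$.
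\end{proof}

The nonlinearity of the projections is essential to this argument.

\begin{example}
Let $\pi_1,\dots,\pi_t$ be linear forms on $\RR^n$, where $n\ge2$. Choose vectors $u_j\in\ker\pi_j$ that are linearly independent over $\mathbb Q$, and let $Y=\{\sum_jm_ju_j\mid m_j\in\{1,\dots,R\}\}$. Then $|Y|=R^t$, while $|\pi_j(Y)|\le R^{t-1}$. So for $R>t$ the inequality $\sum_j|\pi_j(Y)|\ge|Y|$ fails, however the $t$ forms are chosen.
\end{example}

We turn to lower bounds.

\begin{lemma}\label{lem:regular}
If $V$ is $k$-determining, then the evaluations at any $2k+1$ or fewer distinct points are linearly independent on $V$.
\end{lemma}

\begin{proof}
Split a linear relation into its positive and negative parts. These are distinct positive measures representing the same functional, and one of them has at most $k$ atoms.
\end{proof}

The next proof is the Borsuk--Ulam argument for the van Kampen--Flores theorem \cite[Chapter 5]{Mat}, applied to several complexes at once. Divide the coordinates of $\RR^{3(n+1)}$ into $n+1$ blocks of three. Let $T_n$ consist of the nonnegative vectors with coordinate sum $1$ and at most one nonzero entry in each block. It is an $n$-dimensional compact polyhedron.

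\begin{theorem}\label{thm:sharp}
Let $S$ be the disjoint union of $k$ copies of $T_n$ and one point. Every $k$-determining space of continuous functions on $S$ has dimension at least $2k(n+1)+1$.
\end{theorem}

\begin{proof}
Let $e_1,e_2,e_3\in\RR^2$ be unit vectors with sum zero. The six rays through $\pm e_i$ cut the plane into sectors spanned by $e_i$ and $-e_j$, with $i\ne j$. So each vector in the plane has the form $se_i-te_j$ with $s,t\ge0$ and $i\neq j$. Record $s$ in position $i$ of one vector in $\RR^3$, and $t$ in position $j$ of another.

Doing this in each block assigns to $u\in(\RR^2)^{n+1}$ two vectors $u^+,u^-$ in the cone over $T_n$. They have disjoint supports, depend continuously on $u$, and satisfy $(-u)^+=u^-$. Writing $|\cdot|$ for the coordinate sum, define the signed measure
$$\sigma(u)=|u^+|\,\delta_{u^+/|u^+|}-|u^-|\,\delta_{u^-/|u^-|},$$
where a term of mass zero is omitted. It is odd and weakly continuous in $u$, and it is nonzero for $u\ne0$.

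Place such a measure on each copy of $T_n$, and put an arbitrary real mass on the extra point. This gives an odd, weakly continuous map from the unit sphere of $\RR^{2k(n+1)+1}$ to the nonzero signed measures on $S$ with at most $2k+1$ atoms. If $\dim V\le2k(n+1)$, then by the Borsuk--Ulam theorem one of these measures annihilates $V$. This contradicts Lemma \ref{lem:regular}.
\end{proof}

\section{Neighborly Embeddings}

A set reached by the iteration in two steps need not be the zero set of a nonnegative function. The obstruction involves derivatives.

\begin{example}
Let $S=\RR$, let $V$ be spanned by $1$, $x$ and $(x^2-1)^2$, and let $L(f)=f(1)$. The nonnegative functions in $\ker L$ are multiples of $(x^2-1)^2$, so $S_1=\{-1,1\}$. The function $1-x$ then gives $S_2=\{1\}$. The reason that $-1$ survives the first step is that $f(-1)-f(1)+2f'(1)=0$ for all $f\in V$.
\end{example}

From now on, $M\subset\RR^q$ is a compact smooth $n$-dimensional manifold without boundary. Fix finitely many charts $\RR^n\to M$ that cover it. Derivatives at a point are computed in one of these charts. The $2$-jets on $M$ of an element of $\PP$ can again be prescribed at any $K$ points.

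A \textit{jet functional} is a sum $\Lambda=\sum_{y\in Y}\Lambda_y$, with $Y\subset M$ and $1\le|Y|\le K$, of nonzero terms
$$\Lambda_yf=a_yf(y)+D_yf,\qquad D_yf=v_y\cdot\nabla f(y)+\sum_{b\in B_y}b^T\nabla^2f(y)\,b.$$
Here $a_y\in\RR$, $v_y\in\RR^n$, and $B_y$ is a linearly independent, possibly empty, list of vectors in $\RR^n$. We put
$$Y_1=\{y\in Y\mid D_y\ne0\},\qquad\kappa=\sum_{y\in Y}|B_y|.$$
We call $\Lambda$ \textit{$X$-positive} if $Y_1\subseteq X$ and $a_y>0$ for all $y\in Y\setminus X$.

The \textit{type} of $\Lambda$ consists of $|Y|$, the charts used, the labels of the points in $Y_1$, and the numbers $|B_y|$. The data $(y,a_y,v_y,B_y)$ of a given type range over an open subset of a Euclidean space of dimension
\begin{equation}\label{eq:dim}
(n+1)|Y|+n|Y_1|+n\kappa.
\end{equation}
For $\tau>0$, the substitution $(a,v,b)\mapsto(\tau a,\tau v,\sqrt\tau\,b)$ replaces $\Lambda$ by $\tau\Lambda$. We call it \textit{rescaling}.

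\begin{lemma}\label{lem:expose}
Let $h_1,\dots,h_N$ be smooth functions on $M$, where $N+k+2\le K$, and let $V=\operatorname{span}(1,h_1,\dots,h_N)$. Suppose that, for every $X$ with $1\le|X|\le k$, no $X$-positive jet functional annihilates $V$. Then $\varphi=(h_1,\dots,h_N)$ is a smooth $k$-neighborly embedding.
\end{lemma}

\begin{proof}
Fix $X$, and let $W\subseteq V$ be the subspace of functions that vanish on $X$ together with their gradients. Let $\rho$ be a continuous function on $M$ which is positive off $X$ and which, near each $x\in X$, equals the squared distance to $x$ in the chosen chart. Let $T\subset W^*$ consist of the functionals
$$f\mapsto \frac{f(y)}{\rho(y)}\quad(y\in M\setminus X),\qquad f\mapsto\tfrac12u^T\nabla^2f(x)\,u\quad(x\in X,\ \|u\|=1).$$
By Taylor's theorem and the compactness of $M$, the set $T$ is compact.

Suppose $0\in\operatorname{conv}T$. By Carath\'eodory's theorem, some convex combination of at most $N+2$ of the displayed expressions vanishes on $W$. On $V$ it therefore agrees with a linear combination of values and first derivatives at points of $X$. Subtract that combination, and write each positive semidefinite matrix multiplying a Hessian as $\sum bb^T$ with independent vectors $b$. The result is an $X$-positive jet functional that annihilates $V$, contrary to hypothesis.

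Hence $0$ can be strictly separated from $\operatorname{conv}T$. That is, some $f\in W$ is positive under every element of $T$. This $f$ vanishes on $X$ and is positive elsewhere, and it is an affine function of $\varphi$.

Taking $X=\{x\}$ shows that $\varphi$ is injective. If $d\varphi_x(v)=0$ with $v\ne0$, then $f\mapsto v\cdot\nabla f(x)$ is an $\{x\}$-positive jet functional annihilating $V$. So $\varphi$ is an injective immersion of a compact manifold, and thus an embedding.
\end{proof}

Both values of $N$ used below satisfy $N+k+2\le K$. Our first construction repeats the two steps of Theorem \ref{thm:det} for jet functionals.

\begin{theorem}\label{thm:three}
The manifold $M$ has a smooth $k$-neighborly embedding in $\RR^{(3n+1)k}$ given by polynomials.
\end{theorem}

\begin{proof}
Let $V$ be spanned by $V_0$ and $(n-1)k$ further polynomials $g_l\in\PP$. Then $V$ is spanned by $1$ and $(3n+1)k$ polynomials. We verify the hypothesis of Lemma \ref{lem:expose} for almost every choice of the $\pi_j$, $w_j$ and $g_l$. We may assume that Lemma \ref{lem:generic} holds with $S=M$.

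Suppose that $\Lambda$ is $X$-positive, $|X|\le k$, and $\Lambda$ annihilates $V$. Applying $\Lambda$ to the function $f_X$ of \eqref{eq:fX} gives
$$0=\sum_{y\in Y\setminus X}a_yf_X(y)+\sum_{y\in Y_1}\sum_{b\in B_y}\sum_{j=0}^nw_j(y)P_j''(\pi_j(y))\,\big(b\cdot\nabla\pi_j(y)\big)^2.$$
Every term is nonnegative, and $P_j''>0$ on $\pi_j(X)$. Hence $Y\subseteq G_X$, and
\begin{equation}\label{eq:A}
b\cdot\nabla\pi_j(y)=0\qquad\text{for all $j$, all $y\in Y_1$ and all $b\in B_y$.}
\end{equation}
In view of \eqref{eq:A}, the product and chain rules give, for any univariate polynomial $p$,
$$\Lambda_y\big(w_jp(\pi_j)\big)=p(\pi_j(y))\,\Lambda_yw_j+p'(\pi_j(y))\,w_j(y)\,D_y\pi_j.$$
The set $\pi_j(Y)$ has at most $k$ elements, and $w_jp(\pi_j)\in V$ whenever $\deg p\le2k-1$. By Hermite interpolation, every $j$-class $C$ of $Y$ therefore satisfies
\begin{align}
\sum_{y\in C}\Lambda_yw_j&=0,\label{eq:B}\\
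\sum_{y\in C\cap Y_1}w_j(y)\,D_y\pi_j&=0.\label{eq:C}
\end{align}
Let $c_j=|\pi_j(Y)|$ and $c_j'=|\pi_j(Y_1)|$. We have $|Y_1|\le k$, and Lemma \ref{lem:generic}(1) gives $\sum_jc_j'\ge|Y_1|$.

Now fix a type and $n+1$ partitions that satisfy these two inequalities. Consider the system consisting of the collision equations, \eqref{eq:A}, \eqref{eq:B}, the equations \eqref{eq:C} for the classes meeting $Y_1$, and the equations $\Lambda g_l=0$. The number of equations is
$$e=\sum_{j=0}^n\big((|Y|-c_j)+\kappa+c_j+c_j'\big)+(n-1)k.$$
Subtracting the number of variables \eqref{eq:dim} leaves
$$\kappa+\sum_jc_j'+(n-1)k-n|Y_1|\ \ge\ (n-1)(k-|Y_1|)\ \ge\ 0.$$

It remains to check that the system defines a submersion. We adjust the equations in three groups, and no variation affects an earlier group.

First, for $j=0$ the equations \eqref{eq:B} read $\sum_{y\in C}a_y=0$, and we adjust them by varying $a$. Second, we adjust \eqref{eq:B} for $j\ge1$ by varying $w_j$, and $\Lambda g_l$ by varying $g_l$. This is possible because each $\Lambda_y$ is nonzero and the $j$-classes are disjoint.

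Third, for each $j$ the remaining equations are linear forms in the $2$-jets of $\pi_j$ on $Y$, and we claim that these forms are independent. The collision equations are independent and involve only values. The forms \eqref{eq:A} are independent and involve only gradients at points with $B_y\ne\emptyset$. For a form \eqref{eq:C}, pick $y\in C\cap Y_1$. If $B_y\ne\emptyset$, the form involves the Hessian at $y$, which occurs in no other form. If $B_y=\emptyset$, then $v_y\ne0$ and the form involves the gradient at $y$, which again occurs in no other form. This proves the claim.

Rescaling preserves the solutions of the system. By Lemma \ref{lem:sard}, for almost every choice of the polynomials there is no solution of any type. So $\Lambda$ does not exist, and Lemma \ref{lem:expose} applies.
\end{proof}

In the preceding proof, the functions $g_l$ compensate for the equations \eqref{eq:C} that are lost when points of $Y_1$ collide. Our second construction avoids this loss by taking many short steps in place of one long one. It uses the bilinear form attached to a jet functional.

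Given $\Lambda$, let $z(f)$ be the vector with coordinates
$$f(y)\quad(y\in Y),\qquad D_yf\quad(y\in Y_1),\qquad b\cdot\nabla f(y)\quad(y\in Y_1,\ b\in B_y).$$
It lies in $\RR^d$, where $d=|Y|+|Y_1|+\kappa$. A subspace is \textit{isotropic} for a bilinear form if the form vanishes identically on it.

\begin{lemma}\label{lem:form}
The map $z:\PP\to\RR^d$ is onto. There is a nondegenerate symmetric bilinear form $\beta$ on $\RR^d$, depending smoothly on the data of $\Lambda$, such that $\Lambda(fg)=\beta(z(f),z(g))$. If $\Lambda$ is $X$-positive, then every isotropic subspace of $\beta$ has dimension at most $|X|$.
\end{lemma}

\begin{proof}
The coordinates of $z$ are independent linear forms on $2$-jets, since $D_y$ has a nonzero Hessian part whenever $B_y\ne\emptyset$. So $z$ is onto. The product rule reads
$$\Lambda_y(fg)=a_yf(y)g(y)+f(y)D_yg+g(y)D_yf+2\sum_{b\in B_y}\big(b\cdot\nabla f(y)\big)\big(b\cdot\nabla g(y)\big).$$
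Thus $\beta$ is a direct sum of blocks. For $y\notin Y_1$ the block is the nonzero scalar $a_y$. For $y\in Y_1$ it is the direct sum of $\left(\begin{smallmatrix}a_y&1\\1&0\end{smallmatrix}\right)$ and twice an identity matrix.

Each block is nondegenerate and has at most one negative eigenvalue. If $\Lambda$ is $X$-positive, the blocks with $y\notin X$ are positive. Then $\beta$ is positive definite on a subspace of codimension at most $|X|$, and an isotropic subspace meets that subspace only in $0$.
\end{proof}

\begin{theorem}\label{thm:two}
The manifold $M$ has a smooth $k$-neighborly embedding in $\RR^{(2k+1)(n+k+1)}$ given by polynomials.
\end{theorem}

\begin{proof}
Put $m=n+k+1$. Let $\psi_0=1$ and $\psi_1,\dots,\psi_{2m}\in\PP$. Let $V$ be spanned by the squares $\psi_j^2$, for $0\le j\le m$, and by the functions
$$F_{s,l}=\sum_{0\le i<s/2}(i+1)^l\,\psi_i\psi_{s-i}\qquad(1\le s\le2m,\ \ 0\le l<k).$$
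Then $V$ is spanned by $1$ and $(2k+1)m$ polynomials. Suppose that $\Lambda$ is $X$-positive, $|X|\le k$, and $\Lambda$ annihilates $V$. Write $z_i=z(\psi_i)$.

We first show, one antidiagonal at a time, that
\begin{equation}\label{eq:anti}
\beta(z_i,z_j)=0\qquad\text{whenever }i+j\le2m.
\end{equation}
Otherwise let $s\le2m$ be the least value of $i+j$ for which this fails. If $s$ is even, then $\beta(z_{s/2},z_{s/2})=\Lambda(\psi_{s/2}^2)=0$. So the numbers $\gamma_i=\beta(z_i,z_{s-i})$, for $0\le i<s/2$, are not all zero. They satisfy
$$\sum_i(i+1)^l\gamma_i=\Lambda F_{s,l}=0\qquad(0\le l<k).$$
By the Vandermonde determinant, at least $k+1$ of them are nonzero, say those with indices $i_0<\dots<i_k$.

The vectors $z_{i_0},\dots,z_{i_k}$ span an isotropic subspace, because any two of these indices have sum less than $s$. The matrix with entries $\beta(z_{i_\mu},z_{s-i_\nu})$ vanishes for $\mu<\nu$, by the minimality of $s$, and has nonzero diagonal. So these $k+1$ vectors are independent. This contradicts Lemma \ref{lem:form} and proves \eqref{eq:anti}.

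We next show that \eqref{eq:anti} is impossible for almost every choice of the $\psi_i$. Let $I$ be the set of $i\in\{0,\dots,m-1\}$ for which $z_i$ is not in the span of $z_0,\dots,z_{i-1}$. Note that $0\in I$, since $z(1)\ne0$. By \eqref{eq:anti}, the vectors $z_i$ with $i\in I$ form a basis of an isotropic subspace, so $|I|\le k$. We can therefore choose a set $J\subseteq\{1,\dots,m-1\}\setminus I$ with $|J|=n+1$. For $j\in J$ put $I_j=\{i\in I\mid i<j\}$. There are real numbers $c_{ji}$ such that, for every $j\in J$,
\begin{align}
z_j-\sum_{i\in I_j}c_{ji}z_i&=0,\label{eq:D}\\
\beta(z_i,z_{2m-j})&=0\qquad(i\in I_j).\label{eq:E}
\end{align}
Here \eqref{eq:E} follows from \eqref{eq:anti}, because $i<j$.

Fix the type of $\Lambda$ and the sets $I$ and $J$. Regard \eqref{eq:D} and \eqref{eq:E} as a system in the data of $\Lambda$ and the $c_{ji}$, with parameters $\psi_1,\dots,\psi_{2m}$. We consider it on the open set where the $z_i$ with $i\in I$ are independent. It has $(n+1)d+\sum_{j\in J}|I_j|$ equations. The quantity \eqref{eq:dim} is at most $(n+1)d$, so there are no more variables than equations.

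The system defines a submersion. Indeed, for $j\in J$ the polynomial $\psi_j$ occurs only in the corresponding equation \eqref{eq:D}, and it adjusts that equation freely because $z$ is onto. The polynomial $\psi_{2m-j}$ occurs only in the corresponding equations \eqref{eq:E}. It adjusts them freely because $z$ is onto, $\beta$ is nondegenerate, and the $z_i$ with $i\in I_j$ are independent.

Rescaling multiplies all the vectors $z_i$ by one invertible diagonal matrix, and it multiplies each number $\beta(z_i,z_j)$ by $\tau$. So it preserves solutions. By Lemma \ref{lem:sard}, for almost every choice of the $\psi_i$ there is no solution for any type, $I$ or $J$. Lemma \ref{lem:expose} completes the proof.
\end{proof}

\begin{remark}
The proof of \eqref{eq:anti} follows the antidiagonal argument for low rank tomography \cite{Chen}. The new point is to fill out the later antidiagonals with the additional functions $\psi_{m+1},\dots,\psi_{2m}$. The condition \eqref{eq:D} on $z_j$ has codimension $d-|I_j|$, and the condition \eqref{eq:E} on $z_{2m-j}$ has codimension $|I_j|$. The pair thus contributes exactly $d$, however degenerate the configuration is.
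\end{remark}

To compare these constructions with lower bounds, we use a theorem of Chisholm \cite{Chi}: if $n$ is a power of two, and a continuous map $\RR^n\to\RR^e$ sends every $r$ distinct points to linearly independent vectors, then $e\ge n(r-\alpha(r))+\alpha(r)$. The general lower bound below is the classical argument of \cite{BRS}.

\begin{cor}\label{cor:perles}
For all $k$ and $n$ we have $k(n+1)\le\Delta(k,n)\le(3n+1)k$. If $n$ is a power of two, then
$$2kn-(n-1)\alpha(k)\le\Delta(k,n)\le(2k+1)(n+k+1).$$
In particular, $\Delta(k,n)\sim2kn$ when $n$ runs through powers of two, $k\to\infty$ and $k/n\to0$.
\end{cor}

\begin{proof}
The upper bounds follow from Theorems \ref{thm:three} and \ref{thm:two}, applied to the sphere.

For the lower bounds, let $\varphi$ be a continuous $k$-neighborly embedding of an $n$-manifold in $\RR^N$. Restrict it to a chart $\RR^n$, and let $V$ be spanned by $1$ and its coordinates. Then $V$ is $k$-determining. Indeed, if $\mu$ has support $X$ with $|X|\le k$, a nonnegative function with zero set $X$ confines any competing measure to $X$. A nonnegative function with zero set $X\setminus\{x\}$ then fixes its mass at $x$. By Lemma \ref{lem:regular}, the map $\Phi=(1,\varphi)$ sends any $2k+1$ distinct points to independent vectors in $\RR^{N+1}$.

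Choose disjoint open balls $U_1,\dots,U_k$ and a point $x_0$ outside them. The continuous map
$$(x_1,\dots,x_k,a_0,\dots,a_k)\mapsto\sum_{i=0}^ka_i\Phi(x_i)\qquad(x_i\in U_i,\ a_i>0)$$
is injective, since a coincidence would give a linear relation among at most $2k+1$ points. Invariance of domain yields $N+1\ge k(n+1)+1$.

If $n$ is a power of two, apply Chisholm's theorem with $r=2k+1$ and $\alpha(r)=\alpha(k)+1$. This gives $N\ge2kn-(n-1)\alpha(k)$. The last assertion follows because $\alpha(k)\le1+\log_2k$.
\end{proof}

\begin{remark}
Theorem \ref{thm:det} shows that $2k(n+1)$ coordinates always suffice to make every $k$-point set a core variety. We do not know whether that many also suffice to make every such set exposed. Our embeddings are generic rather than explicit, and we do not claim that they are stable under perturbation in the sense of \cite{Vas}.
\end{remark}

\end{document}
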